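\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Waring with restricted digits: a short proof]{A short proof of Green's theorem on Waring's problem with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an exponent $k \geq 2$, a base $b \geq 3$ and two distinct coprime digits. Green showed that $b^{160k^2}$ $k$th powers of integers written with only these digits suffice to represent every large integer. We give a short elementary proof, which also lowers the bound to $b^{12k^2}$.
\end{abstract}

\maketitle

\tableofcontents

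\section{Introduction}

Hilbert's solution of Waring's problem shows that, for each $k$, a bounded number of $k$th powers is enough to represent any natural number. Green \cite{green} proved that large integers can still be represented in this way when the variables may use only two prescribed digits in a given base. Our purpose is to give a much simpler proof of his theorem, in the following form.

\begin{theorem}\label{main}
Fix integers $k \geq 2$ and $b \geq 3$, and distinct coprime digits $d_1, d_2 \in \{0,\dots,b-1\}$. Write $\mathcal{S}$ for the set of non-negative integers whose base $b$ expansion uses no other digit. Then all large enough integers can be written as $x_1^k + \dots + x_s^k$ with $x_1,\dots,x_s \in \mathcal{S}$ and
\[ s \leq b^{4k^2 + 15k} \leq b^{12k^2}. \]
\end{theorem}

\emph{Remarks.} This contains \cite[Theorem 1.1]{green}, where the bound is $b^{160k^2}$. Our constants are chosen to be easy to check. We quote only textbook facts, the most substantial being Schnirelmann's inequality for the density of a sumset.

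Green's proof is the only earlier one we know of. It was preceded by work of Biggs \cite{biggs} and of Biggs and Brandes \cite{biggs-brandes}, which treats certain digit sets in prime bases and requires one unrestricted variable. We retain two parts of Green's argument. One is the route from large values of an exponential sum, through a moment bound, to a dense sumset. The other is the decoupling of the digits according to their positions modulo $k$, an idea he traces to \cite{ctv}.

The steps that follow the decoupling make up most of \cite{green}. They are an expansion theorem for sums of products (resting on a sharp sumset inequality in $\{0,1\}^n$), an additive energy bound for integers with few nonzero digits, and a fibring argument. We replace all of these by Lemmas \ref{cosine} and \ref{dilate}, each proved in a few lines. The separate treatment of very large values in \cite[Section 4]{green} also becomes unnecessary.

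The replacement is an arithmetic counterpart of Kaufman's argument \cite{kaufman} for the Fourier decay of nonlinear images of Cantor measures; see Mosquera and Shmerkin \cite{ms} for an account. In particular, Lemma \ref{cosine} is a version of the Erd\H{o}s--Kahane digit-counting argument \cite{erdos, kahane}. Related large sieve bounds are familiar in work on missing digits, for instance \cite{maynard}. Finally, the use of Schnirelmann density to finish a proof of Waring's conjecture follows Linnik \cite{linnik} and Newman \cite{newman}.\vspace*{8pt}

\emph{Notation.} We put $e(x) = \exp(2\pi i x)$ and $\Vert x \Vert = \min_{m \in \Z} |x - m|$. The intervals $[x,y]$ and $[x,y)$ consist of integers only, and all random variables take finitely many values. We regard $0$ as an element of $\mathcal{S}$, which does not affect the theorem, and put $\mathcal{S}^k := \{x^k : x \in \mathcal{S}\}$. The $t$-fold sumset of a set $T$ is $tT$. Throughout,
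\[ B := b^k, \]
and we freely use the inequalities $B \geq 9$, $2^k \leq B$, $2k \leq k^2 \leq B$ and $2\log B \leq B$.

\section{An outline of the proof}

Let $n$ be a positive integer and put $N := B^n$. Take independent random variables $\xi_0,\dots,\xi_{kn-1}$, each uniform on $\{0,1\}$, and define
\[ X := \sum_{j \in [0,kn)} \big(d_1 + (d_2 - d_1)\xi_j\big) b^j, \qquad f(\theta) := \E\, e(\theta X^k). \]
Thus $X$ is a random element of $\mathcal{S} \cap [0,N)$. Everything rests on the following large values estimate.

\begin{proposition}\label{large}
Let $\ell$ be a positive integer with $2k\ell \leq n$. Then $|f(\theta)| \leq \exp(-\ell/B^5)$ for all $\theta \in \R/\Z$ outside a set of measure at most $B^{3k\ell}N^{-k}$.
\end{proposition}

There is no constant factor in the bound for $|f(\theta)|$, so it is nontrivial even when $\ell = 1$. This is why values of $|f|$ close to $1$ need no separate argument. We deduce Theorem \ref{main} from the proposition in Section \ref{sec-reduction}. The proposition itself is proved in three steps, which we describe here for $k = 2$ and $(d_1,d_2) = (0,1)$.\vspace*{8pt}

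\emph{Decoupling.} Freeze all the digits of $X$ except for a run of $L = 4\ell$ even positions and a run of $\ell$ odd positions. Cauchy--Schwarz gives
\[ |f(\theta)|^2 \leq \E\, F_L(2bB^a\theta Y), \]
where
\begin{equation}\label{F-def} F_L(x) := \prod_{j \in [0,L)} |\cos(\pi B^j x)| \end{equation}
and $Y$ is a random integer with $|Y| < B^{\ell}$ which takes no value with probability above $2^{-\ell}$. The exponent $a$ depends on where the two runs are placed, so we are free to choose it.\vspace*{8pt}

\emph{Cosine products.} The product $F_L(x)$ is small unless most of the first $L$ signed base $B$ digits of $x$ vanish. Consequently, for any $\varepsilon > 0$, the sum of a high enough fixed power of $F_L$ over a $B^{-L}$-separated set is at most $\exp(\varepsilon L)$. If the possible values of $2bB^a\theta Y$ are separated to this extent, then the gain of $2^{-\ell}$ outweighs the loss of $\exp(\varepsilon L)$, and $f(\theta)$ is exponentially small in $\ell$. In particular, it does not matter that $Y$ ranges over a very sparse set.\vspace*{8pt}

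\emph{Separation.} Dirichlet's theorem supplies an $a$ for which these values are indeed separated, unless $\theta$ is extremely close to a rational with small denominator. Such $\theta$ form the exceptional set.

\section{Reduction to the large values estimate}\label{sec-reduction}

We use Schnirelmann's theorem in the following form.

\begin{theorem}\label{schnirelmann}
Let $h$ be a positive integer, and let $\mathcal{A}$ be a set of positive integers with $|\mathcal{A} \cap [1,x]| \geq x/h$ for every integer $x \geq 1$. Then each positive integer is a sum of at most $2h$ elements of $\mathcal{A}$.
\end{theorem}
\begin{proof}
Put $\sigma(U) := \inf_{x \geq 1} |U \cap [1,x]|/x$, with $x$ running over integers. For sets $U, V \subset \Z_{\geq 0}$ containing $0$, Schnirelmann's two lemmas \cite[Chapter 7]{nathanson} state that $1 - \sigma(U+V) \leq (1 - \sigma(U))(1 - \sigma(V))$, and that $U + V = \Z_{\geq 0}$ if $\sigma(U) + \sigma(V) \geq 1$. By the first, $U := h(\mathcal{A} \cup \{0\})$ has $\sigma(U) \geq 1 - (1 - 1/h)^h > 1/2$. Now apply the second with $V = U$.
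\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{large}]
Put $t := B^7$ and $\rho := B^{-4k^2}$, so that $\exp(-2t/B^5) = \exp(-2B^2) \leq \rho$. Let $n \geq 2k$ and $\ell_* := \lfloor n/2k \rfloor$. Then $\ell_* \geq n/4k$, and so $\rho^{\ell_*} \leq N^{-k}$. For $\ell \in [1,\ell_*]$, Proposition \ref{large} shows that
\[ E_\ell := \{\theta \in \R/\Z : |f(\theta)|^{2t} > \rho^{\ell}\} \]
has measure at most $B^{3k\ell}N^{-k}$. By considering the first $E_\ell$, if any, which contains a given point, we see that $|f|^{2t} \leq \rho^{\ell_*} + \sum_{\ell = 1}^{\ell_*} \rho^{\ell-1} 1_{E_\ell}$. Since $\rho B^{3k} \leq 1/9$, it follows that
\begin{equation}\label{moment} \int_0^1 |f(\theta)|^{2t}\, d\theta \leq N^{-k}\Big(1 + \sum_{\ell \geq 1} \rho^{\ell-1}B^{3k\ell}\Big) \leq 2B^{3k}N^{-k}. \end{equation}

Let $W$ be the sum of $t$ independent copies of $X^k$. By Parseval's identity, the integral in \eqref{moment} equals $\sum_w \P(W = w)^2$. Hence, by Cauchy--Schwarz, $W$ takes at least $N^k/(2B^{3k})$ values. All of them lie in $T \cap [0,tN^k)$, where $T := t\mathcal{S}^k$. Given a large $x$, choose $n$ with $tB^{kn} \leq x < tB^{k(n+1)}$ to obtain
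\[ |T \cap [0,x)| \geq \frac{x}{2tB^{4k}}. \]

Put $h := 3tB^{4k}$. The function $|T \cap [0,x)| - x/h$ tends to infinity, so it attains its minimum on $\Z_{\geq 0}$ at some $x_0$. Thus
\[ |T \cap [x_0, x_0 + x)| \geq x/h \qquad \text{for every integer } x \geq 1. \]
In particular $x_0 \in T$, and Theorem \ref{schnirelmann} applies to the set $\mathcal{A} := \{m \geq 1 : x_0 - 1 + m \in T\}$. Any $m \geq 1$ is therefore of the form $m_1 + \dots + m_j$ with $m_i \in \mathcal{A}$ and $j \leq 2h$, and then
\[ m + 2hx_0 + B^2 = \sum_{i=1}^j (x_0 - 1 + m_i) + (2h - j)x_0 + (B^2 + j). \]
The first two terms on the right together lie in $2hT$. The last is a non-negative integer combination of $d_1^k$ and $d_2^k$, because these numbers are coprime and less than $B$. (If one of them is $0$, the other is $1$.) Such a combination has at most $B^2 + 2h$ nonzero summands. So every integer greater than $2hx_0 + B^2$ is a sum of at most
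\[ 2ht + B^2 + 2h \leq 3ht = 9B^{4k+14} \leq b^{4k^2 + 15k} \]
elements of $\mathcal{S}^k$.
\end{proof}

\section{Decoupling}

It remains to prove Proposition \ref{large}. Fix $\ell \geq 1$ with $2k\ell \leq n$, and put
\begin{equation}\label{parameters} L := 2k\ell, \qquad Q := B^{(k-1)\ell}, \qquad A := kn - 3k\ell. \end{equation}
Note that $A \geq 0$. Let $D$ be the nonzero integer $k!\,(d_2 - d_1)^k b^{k(k-1)/2}$, and recall the definition \eqref{F-def} of $F_L$. The next result is the decoupling of \cite[Section 5]{green}, applied to short movable runs of digits.

\begin{proposition}\label{decouple}
Let $\theta \in \R$ and $a \in [0,A]$. There is an integer-valued random variable $Y$, with $|Y| \leq Q/4$ and $\P(Y = y) \leq \exp(-2\ell/B)$ for all $y$, such that
\[ |f(\theta)|^{B} \leq \E\, F_L(DB^a\theta Y). \]
\end{proposition}
\begin{proof}
Put $\ell_0 := L$ and $\ell_1 = \dots = \ell_{k-1} := \ell$. The numbers $n - \ell_i$ are non-negative and have sum at least $A$, so we can write $a = a_0 + \dots + a_{k-1}$ with $a_i \in [0, n - \ell_i]$. For $i \in [0,k)$ define
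\[ U_i := \sum_{j \in [0,\ell_i)} \xi_{i + k(a_i + j)} B^j, \qquad \lambda_i := (d_2 - d_1)b^iB^{a_i}. \]
The subscripts $i + k(a_i + j)$ are distinct and lie in $[0,kn)$. Hence
\[ X = R + \lambda_0U_0 + \dots + \lambda_{k-1}U_{k-1}, \]
where $R, U_0,\dots,U_{k-1}$ are independent. Take further independent copies $U'_i$ of the $U_i$, and set
\[ Y := \prod_{i=1}^{k-1} (U_i - U'_i). \]
For each value $r$ of $R$, apply Weyl differencing (Lemma \ref{weyl}) to the polynomial $\theta(r + x)^k$ and the variables $\lambda_iU_i$. Since $k!\,\lambda_0\cdots\lambda_{k-1} = DB^a$ and $\frac12|1 + e(x)| = |\cos \pi x|$, this gives
\[ \big|\E\big(e(\theta X^k) \mid R = r\big)\big|^{2^{k-1}} \leq \E_Y \big|\E_{U_0} e(DB^a\theta YU_0)\big| = \E\, F_L(DB^a\theta Y). \]
The right-hand side does not depend on $r$, so it also bounds $|f(\theta)|^{2^{k-1}}$, and hence $|f(\theta)|^B$.

We have $|U_i - U'_i| \leq B^\ell/(B-1)$ for $i \geq 1$, whence $|Y| \leq Q/4$. If $y \neq 0$ then, once the other variables are fixed, at most one of the $2^\ell$ equally likely values of $U_1$ gives $Y = y$. If $Y = 0$ then, for each $j \in [0,\ell)$, at least one of the $k-1$ pairs $U_i, U'_i$ agrees in the $j$th base $B$ digit. These $\ell$ events are independent, and each has probability $1 - 2^{1-k}$, which is at least $1/2$. So for every $y$ we have
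\[ \P(Y = y) \leq (1 - 2^{1-k})^\ell \leq \exp(-2\ell/B). \qedhere \]
\end{proof}

\section{Sums of cosine products}

A set $\Gamma \subset \R/\Z$ is \emph{$\eta$-separated} if $\Vert x - x' \Vert \geq \eta$ for all distinct $x, x' \in \Gamma$.

\begin{lemma}\label{cosine}
If $\Gamma$ is $B^{-L}$-separated, then $\sum_{x \in \Gamma} F_L(x)^{B^3} \leq \exp(L/B^2)$.
\end{lemma}
\begin{proof}
Given $x \in \Gamma$, let $u_j$ be the representative of $B^jx$ modulo $1$ with $-\frac12 < u_j \leq \frac12$. The numbers $c_j := Bu_j - u_{j+1}$ are integers, and
\[ u_0 = \sum_{j \in [0,L)} c_jB^{-j-1} + u_LB^{-L}. \]
Two points with the same string $(c_0,\dots,c_{L-1})$ are therefore less than $B^{-L}$ apart. So distinct points of $\Gamma$ have distinct strings.

As $c_j$ is an integer within $\frac12$ of $Bu_j$, we have $|Bu_j| \geq |c_j|/2$. The inequality $\cos \pi u \leq \exp(-4u^2)$, valid for $|u| \leq \frac12$, now gives
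\[ |\cos(\pi B^jx)|^{B^3} \leq \exp(-4B^3u_j^2) \leq \exp(-Bc_j^2). \]
Take the product over $j$, and then sum over all strings in $\Z^L$. We obtain
\[ \sum_{x \in \Gamma} F_L(x)^{B^3} \leq \Big(\sum_{c \in \Z} \exp(-Bc^2)\Big)^L \leq \big(1 + 3\exp(-B)\big)^L, \]
and $3\exp(-B) \leq B^{-2}$ because $B \geq 9$.
\end{proof}

\section{From Dirichlet's theorem to separation}

The last ingredient tells us where to place the runs of digits. The parameters $Q$ and $A$ are still those of \eqref{parameters}.

\begin{lemma}\label{dilate}
For all $\alpha \in \R/\Z$ outside a set of measure at most $B^{-A}$, there is an $a \in [0,A]$ such that $\Vert rB^a\alpha \Vert \geq 1/(BQ^2)$ for every $r \in [1,Q/2]$.
\end{lemma}
\begin{proof}
Discard those $\alpha$ for which $\Vert q\alpha \Vert \leq B^{-A-1}/Q$ for some $q \in [1,Q]$. They form a set of measure at most $2B^{-A-1} \leq B^{-A}$. For any other $\alpha$, Dirichlet's theorem gives a $q \in [1,Q]$ with $B^{-A-1}/Q < \Vert q\alpha \Vert \leq 1/Q$. Choose $a \in [0,A]$ so that
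\[ \frac{1}{BQ} < B^a\Vert q\alpha \Vert \leq \frac{1}{Q}. \]
If $r \in [1,Q/2]$ then $rB^a\Vert q\alpha \Vert \leq \frac12$, and therefore
\[ Q\Vert rB^a\alpha \Vert \geq \Vert rB^aq\alpha \Vert = rB^a\Vert q\alpha \Vert > \frac{1}{BQ}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
The map $\theta \mapsto D\theta$ preserves measure on $\R/\Z$. So, for $\theta$ outside a set of measure at most $B^{-A} = B^{3k\ell}N^{-k}$, Lemma \ref{dilate} applies to $\alpha = D\theta$ and provides an $a \in [0,A]$. Since $BQ^2 \leq B^L$, the points $DB^a\theta y$ with $y \in [-Q/4,Q/4]$ are then distinct and $B^{-L}$-separated modulo $1$. Proposition \ref{decouple}, Jensen's inequality and Lemma \ref{cosine} give
\begin{align*}
|f(\theta)|^{B^4} \leq \E\big(F_L(DB^a\theta Y)^{B^3}\big) & \leq \exp(-2\ell/B) \sum_{|y| \leq Q/4} F_L(DB^a\theta y)^{B^3} \\
& \leq \exp\big(-2\ell/B + 2k\ell/B^2\big).
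\end{align*}
This is at most $\exp(-\ell/B)$, as $2k \leq B$. Proposition \ref{large} follows, and with it Theorem \ref{main}.
\end{proof}

\emph{Remark.} The proof also recovers Green's log-free Weyl estimate \cite[Proposition 2.1]{green}, with exponent $b^{7k}$ in place of $b^{6k^2}$. Indeed, let $0 < \delta < 1$ and $M := (2/\delta)^{B^7}$, and suppose that $|f(\theta)| \geq \delta$ and $N \geq M$. Take $\ell := \lfloor B^5\log(1/\delta) \rfloor + 1 \leq B^5\log(2/\delta)$. Then $B^{3k\ell} \leq M \leq N$, so $2k\ell \leq n$. Since $\exp(-\ell/B^5) < \delta$, the point $D\theta$ must have been discarded in Lemma \ref{dilate}. As $|D| \leq B^k$, we conclude that $\Vert q\theta \Vert \leq MN^{-k}$ for some positive integer $q \leq |D|Q \leq M$.

\appendix

\section{Weyl differencing}

For completeness we prove the standard differencing inequality, in the form used above.

\begin{lemma}\label{weyl}
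Let $k \geq 1$, and let $P$ be a real polynomial of degree at most $k$ in which $x^k$ has coefficient $\theta$. Let $V_0,\dots,V_{k-1},V'_1,\dots,V'_{k-1}$ be independent integer-valued random variables, with $V'_i$ distributed as $V_i$, and put $H_i := V_i - V'_i$. Then
\[ \big|\E\, e(P(V_0 + \dots + V_{k-1}))\big|^{2^{k-1}} \leq \E_{H_1,\dots,H_{k-1}} \big|\E_{V_0} e(k!\,\theta H_1\cdots H_{k-1}V_0)\big|. \]
\end{lemma}
\begin{proof}
When $k = 1$ the two sides are equal. For $k \geq 2$ put $V := V_0 + \dots + V_{k-2}$. Cauchy--Schwarz in $V$ gives
\[ \big|\E\, e(P(V + V_{k-1}))\big|^2 \leq \E_{V_{k-1},V'_{k-1}} \big|\E_V e(\tilde P(V))\big|, \]
where $\tilde P(x) := P(x + V_{k-1}) - P(x + V'_{k-1})$. This polynomial has degree at most $k-1$, and its coefficient of $x^{k-1}$ is $k\theta H_{k-1}$. Raise both sides to the power $2^{k-2}$, move this power inside the outer expectation by Jensen's inequality, and apply the case $k-1$ of the lemma to $\tilde P$.
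\end{proof}

\end{document}
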